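\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\vol}{vol}

\title[The inverse problem for exponential sums]{Multivariate Igusa theory:\\
The inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Cluckers, the exponential integral
\[
E_f(y)=\int_{\Z_p^n}\psi(y_1f_1(x)+\cdots+y_rf_r(x))|dx|
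\]
of a dominant tuple $f$ of restricted power series is the Fourier transform of
a constructible function. We prove the converse. The Fourier coefficients of
any bounded constructible function on $\Z_p^r$ are, at all nontrivial
characters and up to one rational factor, the integrals $E_f(y)$ of a single
tuple $f$. In the semialgebraic case $f$ consists of polynomials. We also
determine the cone and the linear span of all local singular series, and we
prove a converse to Igusa's rationality theorem. As an application, no
algorithm can compare the sharp constant in the decay of $E_f$ with a given
rational number, even for integer polynomials of bounded degree in a fixed
number of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $\psi$ be an additive character of $\Q_p$ with kernel $\Z_p$. A tuple
$f=(f_1,\ldots,f_r)$ of restricted power series over $\Q_p$ in $n$ variables
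gives rise to the exponential integrals
\[
E_f(y)=\int_{\Z_p^n}\psi(y\cdot f(x))|dx|,\qquad y\in\Q_p^r.
\]
Suppose that $f$ is dominant, meaning that its image has an interior point.
Then $f$ carries the Haar measure of $\Z_p^n$ to a measure with a density
$F_f$, called the local singular series, and $E_f$ is the Fourier transform
$F_f^*$. Cluckers \cite{C} showed that $F_f$ is a subanalytic constructible
function, and deduced that $E_f$ decays like a negative power of
$|y|=\max_i|y_i|$. Our main result goes in the opposite direction.

\begin{theorem}\label{thm:A}
Let $G$ be a bounded subanalytic constructible function on $\Z_p^r$. There
exist a dominant tuple of restricted power series $f:\Z_p^n\to\Z_p^r$, for some
$n$, and a rational number $c>0$ such that
\[
E_f(y)=c\,G^*(y)\qquad\text{for all }y\in\Q_p^r\setminus\Z_p^r.
\]
If $G$ is semialgebraic constructible, then $f$ can be chosen to consist of
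polynomials over $\Q_p$.
\end{theorem}

For $y\in\Z_p^r$ one has $E_f(y)=1$. Thus the theorem prescribes every
nontrivial exponential sum attached to $f$, with no error term.

For $r=1$, Igusa \cite{Igusa} found the shape of the asymptotic expansions of
$F_f$ and $E_f$, and he asked for a corresponding theory for $r>1$. Lichtin
\cite{Lichtin} treated $r=2$. For arbitrary $r$, the constructibility of $F_f$
was proved by Denef \cite{DenefMSRI} for polynomials and by Cluckers \cite{C}
for analytic maps. See \cite{Csurvey} for later developments and \cite{GHS} for
the integrability of $F_f$. All these results place $F_f$ in a large class of
functions defined through first order logic. It was conceivable that the
functions arising from one polynomial map on a cube are much more special. As
far as we know, earlier work on what actually occurs concerns single
invariants, such as the possible poles of zeta functions \cite{LSV}. The results
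below show that the constructible class is exactly the right one for Igusa's
problem.

\subsection{}
Local singular series are nonnegative and often unbounded. To describe them,
call $F$ a \emph{volume function} if $F(z)=c\cdot\vol(X_z)$ for a rational
number $c>0$ and a subanalytic family of sets $X_z\subset\Q_p^m$. For a compact
open set $U\subset\Z_p^n$, let $F_{U,f}$ be the density of the image under $f$
of the Haar measure on $U$. Functions that agree almost everywhere are
identified.

\begin{theorem}\label{thm:B}
Let $f$ run over the dominant tuples of restricted power series
$\Z_p^n\to\Z_p^r$, with $n$ arbitrary.
\begin{enumerate}
\item The $\Q$-linear span of the $F_f$ is the space of all integrable
subanalytic constructible functions on $\Z_p^r$.
\item The positive rational multiples of the $F_{U,f}$ are precisely the
integrable volume functions on $\Z_p^r$.
\end{enumerate}
The same holds with polynomials in place of restricted power series and
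semialgebraic in place of subanalytic.
\end{theorem}

\subsection{}
The case $r=1$ already gives new information. Igusa's zeta function of a
nonconstant polynomial $f$ is the series
$\sum_m\vol\{x\in\Z_p^n\mid v(f(x))=m\}\,T^m$. By \cite{Igusa}, it lies in the
ring
\[
\Lambda=\Q\bigl[T,\ (1-p^{-a}T^b)^{-1}\mid a,b\in\Z_{\geq1}\bigr].
\]
Up to a scalar, a shift and finitely many terms, positivity is the only further
restriction.

\begin{theorem}\label{thm:C}
For a sequence $(a_m)_{m\geq0}$ of rational numbers, the following are
equivalent.
\begin{enumerate}
\item $\sum_m a_mT^m$ lies in $\Lambda$, and $a_m\geq0$ for all large $m$.
\item There are a nonconstant $f\in\Z_p[x_1,\ldots,x_n]$, an integer $k\geq0$
and a rational $c>0$ such that
$\vol\{x\in\Z_p^n\mid v(f(x))=m+k\}=c\,a_m$ for all large $m$.
\end{enumerate}
\end{theorem}

For example, let $\tilde N_m$ be the number of reductions modulo $p^m$ of the
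$\Z_p$-points of a subvariety of $\A^d$. By Denef's solution \cite{Denef} of
Serre's problem, the sequence $a_m=p^{-(d+1)m}\tilde N_m$ satisfies (1). So
Serre's series of a variety, rescaled in this way, is essentially Igusa's series
of a hypersurface.

\subsection{}
The paper \cite{C} ends with the problem of finding the best constant in a bound
for $E_f$ whose exponent is given by the degree of $f$. We show that the
corresponding problem for the true exponent has no algorithmic solution.

\begin{theorem}\label{thm:D}
For each prime $p$ there are integers $n,r,d$ for which the following problem
is undecidable. One is given a rational number $c$ and a dominant $r$-tuple $f$
of polynomials in $\Z[x_1,\ldots,x_n]$ of degree at most $d$ such that
\[
C(f)=\limsup_{|y|\to\infty}|y|^{r+1}|E_f(y)|
\]
is finite and positive. One is asked whether $C(f)\leq c$.
\end{theorem}

\subsection{}
The proof of Theorem \ref{thm:A} has three steps. Uniformization and anisotropic
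forms express the given measure through finitely many unweighted analytic maps
(Section \ref{sec:unif}). In the semialgebraic case these maps are replaced by
polynomial ones, using Section \ref{sec:nash}. Finally, an explicit formula
merges finitely many maps into one (Section \ref{sec:glue}). Ordinary
approximation is of no use in the last two steps, because an arbitrarily small
perturbation can destroy the critical points that govern $E_f$.

Our results concern one prime at a time, and they give no control of the number
of variables or the degree of $f$. They yield no new upper bounds for $E_f$. In
particular they do not settle Igusa's conjecture on bounds that are uniform in
$p$, for which see \cite[Conjecture 1.6]{Csurvey} and \cite{NY}.

\subsection{Notation and terminology}
Until Section \ref{sec:Z} we work over a finite extension $K$ of $\Q_p$, with
valuation ring $R$, uniformizer $\pi$, and $q$ residue classes. We put
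$|x|=q^{-v(x)}$ and $\vol(R)=1$, and we let $P_e$ be the set of nonzero $e$-th
powers. The character $\psi$ is trivial on $R$ and nontrivial on $\pi^{-1}R$.
We write $K\langle x\rangle$ for the ring of restricted power series,
$\|\cdot\|$ for its Gauss norm, and $R\langle x\rangle$ for its unit ball.

Two settings are treated together. In the \emph{algebraic setting}, definable
means semialgebraic and a \emph{regular} map $R^n\to K^r$ is a tuple of
polynomials over $K$. In the \emph{analytic setting}, definable means globally
subanalytic, as in \cite{C}, and a regular map is a tuple of elements of
$K\langle x\rangle$. In both settings every definable surjection has a definable
section; see \cite{vdD} and \cite[Theorem (3.6)]{DvdD}. A \emph{constructible}
function is a polynomial over $\Q$ in functions $|h|$ and $v(h)$, where $h$ is
definable with values in $K^\times$. Volume functions are defined as above,
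using definable families.

\section{Nash maps and polynomial maps}\label{sec:nash}

For $g\in K\langle x\rangle^r$, let $\cJ(g)$ be the ideal of all
$J\in K\langle x\rangle$ such that $Dg\cdot M=J\cdot\mathrm{Id}_r$ for some
matrix $M$ over $K\langle x\rangle$. It contains the $r\times r$ minors of the
Jacobian matrix $Dg$.

We will use several times that a map $x\mapsto x+\xi(x)$ with $\|\xi\|<1$
induces an automorphism of $R\langle x\rangle$, and hence a measure preserving
bijection of $R^n$. The next lemma is a form of Tougeron's implicit function
theorem \cite{Tougeron}.

\begin{lemma}\label{lem:tougeron}
Let $g\in K\langle x\rangle^r$ and $J\in\cJ(g)$. If $h\in K\langle x\rangle^r$
has sufficiently small norm, then $g+J^2h=g(x+\xi)$ for some $\xi$ with
$\|\xi\|<1$.
\end{lemma}

\begin{proof}
Write $g(x+\xi)=g+Dg\cdot\xi+\sum_{|I|\geq2}g_I\xi^I$, where
$\|g_I\|\leq\|g\|$. With $\xi=JMu$, it suffices to solve
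\begin{equation}\label{eq:tougeron}
u+\sum_{|I|\geq2}g_I\,J^{|I|-2}(Mu)^I=h.
\end{equation}
On a small ball around $0$ in $K\langle x\rangle^r$, the sum is a strict
contraction in $u$ that vanishes at $u=0$. Hence \eqref{eq:tougeron} has a
solution in that ball whenever $h$ lies in it.
\end{proof}

The shears in the following proof are those of Gromov \cite{Gromov} and
Winkelmann \cite{Wink}.

\begin{lemma}\label{lem:spray}
Let $\Sigma\subset\A^n_K$ be a closed subset of codimension at least $2$ with
$0\notin\Sigma$. There is a morphism $\Psi:\A^n_K\to\A^n_K\setminus\Sigma$ that
fixes $0$ and is \'etale at $0$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is nonempty. The points at infinity of $\Sigma$ and
the directions from $0$ to the points of $\Sigma$ lie in a proper closed subset
of $\PP^{n-1}$. Choose a basis $v_1,\ldots,v_n$ of $K^n$ outside this subset.
The projection along $v_i$ is finite on $\Sigma$. So it maps $\Sigma$ to a
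closed set, and this set misses the image of $0$. Hence there is a polynomial
$h_i$, invariant under translation along $v_i$, that vanishes on $\Sigma$ and
has $h_i(0)=1$.

The map $\theta_{i,t}(x)=x+t\,h_i(x)v_i$ has inverse $\theta_{i,-t}$ and fixes
$\Sigma$ pointwise, so it preserves the complement of $\Sigma$. Put
$\Psi(t_1,\ldots,t_n)=\theta_{n,t_n}\circ\cdots\circ\theta_{1,t_1}(0)$. The
columns of $D\Psi(0)$ are the $v_i$.
\end{proof}

Algebraization statements of the following kind go back to Bochnak and Kucharz
\cite{BK}. We prove the version that we need, using a generic projection as in
Gabber's presentation lemma \cite{CTHK}.

\begin{proposition}\label{prop:algebraize}
Let $W$ be a smooth irreducible $K$-variety of dimension $n$, let
$\gamma:W\to\A^r_K$ be a dominant morphism, and let $w\in W(K)$. There is a germ
of an analytic isomorphism $\iota:(K^n,0)\to(W(K),w)$ such that
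$\gamma\circ\iota$ is a polynomial map.
\end{proposition}

\begin{proof}
Shrink $W$ so that it is affine and has \'etale coordinates vanishing at $w$.
Let $J$ be the product of the first coordinate and a nonzero $r\times r$ minor
of $D\gamma$. After shrinking again, every irreducible component of $\{J=0\}$
passes through $w$. Let $Z$ be the closed subscheme defined by $J^3$.

Embed $W$ as a closed subvariety of $\A^m$ with $w=0$. The points at infinity of
$Z$, the tangent directions of $W$ at $w$, and the directions from $w$ to the
other points of $Z$ lie in a closed subset of $\PP^{m-1}$ of dimension at most
$n-1$. Therefore a general linear projection $\Theta:W\to\A^n$ is finite on $Z$,
is \'etale at $w$, and satisfies $\Theta^{-1}(0)\cap Z=\{w\}$. As $\Theta$ is
\'etale at $w$, this intersection is reduced.

The cokernel of $K[\A^n]\to K[Z]$ is a finite $K[\A^n]$-module, and by
Nakayama's lemma its support $\Sigma$ does not contain $0$. Moreover
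$\Sigma\subset\Theta(Z)$, and every component of $\Theta(Z)$ has dimension $n-1$
and contains $0$. So $\Sigma$ has codimension at least $2$. Take $\Psi$ as in
Lemma \ref{lem:spray}, and use it to make $K[t]=K[t_1,\ldots,t_n]$ an algebra
over $K[\A^n]$. Since $\Psi$ avoids $\Sigma$, the map
$K[t]\to K[t]\otimes_{K[\A^n]}K[Z]$ is surjective. Hence there are
$f_j\in K[t]$ with
\[
f_j\otimes1-1\otimes\gamma_j\ \in\ J^3\cdot\bigl(K[t]\otimes_{K[\A^n]}K[W]\bigr),
\qquad j=1,\ldots,r.
\]

Let $\iota_0=\Theta^{-1}\circ\Psi$, a germ of an analytic isomorphism
$(K^n,0)\to(W(K),w)$. Put $g=\gamma\circ\iota_0$ and $J_0=J\circ\iota_0$.
Evaluating at $(t,\iota_0(t))$ gives $f=g+J_0^3h$ for an analytic germ $h$. Also
$Dg\cdot M=J_0\cdot\mathrm{Id}_r$ for an analytic matrix $M$. Consider
\eqref{eq:tougeron} with $J_0$ in place of $J$ and with right hand side $J_0h$.
As $J_0(0)=0$, the implicit function theorem provides a solution $u$ with
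$u(0)=0$. Then $\Phi(t)=t+J_0Mu$ is tangent to the identity and $f=g\circ\Phi$.
Take $\iota=\iota_0\circ\Phi$.
\end{proof}

We call $g:R^n\to K^r$ a \emph{Nash map} if $g=\gamma\circ\eta$, where
$W\to\A^n$ is \'etale, $\gamma:W\to\A^r$ is a morphism, and $\eta:R^n\to W(K)$
is an analytic section. Nash maps are semialgebraic. By base change, they remain
Nash after composition with a polynomial map $R^N\to R^n$.

\begin{cor}\label{cor:nash}
Let $g:R^n\to R^r$ be a Nash map whose Jacobian matrix has rank $r$ on a dense
set. Then the image of the Haar measure under $g$ has a density which is a
finite sum of positive rational multiples of functions $F_f$, with
$f:R^n\to R^r$ a dominant polynomial map.
\end{cor}

\begin{proof}
By Proposition \ref{prop:algebraize} and compactness, $R^n$ is a finite disjoint
union of sets $\iota(V)$, where $V\subset K^n$ is compact open, $\iota$ is an
analytic open embedding, and $g\circ\iota$ is a dominant polynomial map. Split
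each $V$ into balls on which $|\det D\iota|$ is constant, and identify each ball
with $R^n$ by an affine map.
\end{proof}

\section{Uniformization and $p$-adic integration}\label{sec:unif}

We use the uniformization theorem in the following form. In the algebraic
setting it is the combination of Macintyre's quantifier elimination \cite{Mac},
the description of norms of definable functions in \cite{Denef}, and Hironaka's
embedded resolution \cite{Hir}. In the analytic setting it is due to Denef and
van den Dries \cite[\S\S1--2]{DvdD}.

\begin{theorem}[Uniformization]\label{thm:unif}
Let $X\subset R^n$ and $h_1,\ldots,h_s:X\to K^\times$ be definable. There are an
integer $e\geq1$, a compact $K$-analytic manifold $Y$, and an analytic map
$\sigma:Y\to R^n$ which is an isomorphism between open subsets of full measure,
such that each point of $Y$ is the center of a chart $(u_1,\ldots,u_n)$ with
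these properties.
\begin{enumerate}
\item The Jacobian determinant of $\sigma$ is a unit times a monomial in $u$.
\item Up to a null set, each piece $\{u\mid u_i\in\lambda_iP_e\text{ for all
}i\}$ of the chart is mapped into $X$ or into its complement. In the first case
each $|h_j\circ\sigma|^e$ is, on that piece, a constant times $|u^b|$ for some
$b\in\Z^n$.
\end{enumerate}
In the algebraic setting, $Y$ is an open subset of the set of $K$-points of a
smooth variety, and $\sigma$ and the $u_i$ are algebraic.
\end{theorem}

\begin{cor}\label{cor:charts}
Let $X$ and the $h_j$ be as above. Up to null sets, $X$ is the disjoint union of
the images of finitely many maps $\rho:R^n\to R^n$ in $K\langle x\rangle^n$
such that:
\begin{enumerate}
\item outside null sets, $\rho$ is $d$-to-one onto its image for some $d$;
\item $\det D\rho$ is a unit of $K\langle x\rangle$ times a monomial;
\item each $|h_j\circ\rho|$ equals $q^c|x^b|$ almost everywhere, for some
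$c\in\Z$ and $b\in\Z^n$.
\end{enumerate}
In the algebraic setting the maps $\rho$ are Nash.
\end{cor}

\begin{proof}
On a small polydisc inside a chart, each $u_i$ either ranges over a ball
containing $0$, or is a unit lying in one coset of $P_e$. After recentering the
coordinates of the second kind, the polydisc is again a chart as in Theorem
\ref{thm:unif}. So $Y$ is a finite disjoint union of such polydiscs. If they are
small enough and are rescaled to $R^n$, then $\sigma$ is given by restricted
power series and the unit in its Jacobian is a unit of $K\langle u\rangle$. Now
substitute $u_i=\lambda_ix_i^e$, where the $\lambda_i$ are coset representatives
with $0\leq v(\lambda_i)<e$, and keep the pieces that map into $X$.
\end{proof}

The Jacobian of $\rho$ introduces a monomial weight. We remove such weights by
means of the classical anisotropic forms of degree $a$ in $a^2$ variables; see
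\cite{Lang}. Let $N_a$ be the norm form of the unramified extension of $K$ of
degree $a$, written in a basis of its valuation ring, and put
\[
A_a(w_0,\ldots,w_{a-1})=\sum_{i=0}^{a-1}\pi^iN_a(w_i),\qquad w_i\in R^a.
\]
This form has coefficients in $R$ and takes the value $1$ on $R^{a^2}$.

\begin{lemma}\label{lem:forms}
The image $\nu_a$ of the Haar measure under $A_a$ is invariant under $R^\times$
and satisfies $\nu_a(\pi^jR)=q^{-aj}$ for $j\geq0$. For $k\geq0$, let $B_{a,k}$
be $\pi^k$ times the product of $k+1$ copies of $A_a$ in disjoint variables.
Then the image of the Haar measure under $B_{a,k}$ is a positive rational
multiple of $\binom{v(x)}{k}|x|^{a-1}|dx|$ on $R$.
\end{lemma}

\begin{proof}
Every element of $R^\times$ is the norm of a unit, which gives the invariance.
We have $v(A_a(w))=\min_i(i+a\,v(w_i))$. So $v(A_a(w))\geq j$ means that
$v(w_i)\geq\lceil(j-i)/a\rceil$ for all $i$. These $a$ bounds are nonnegative
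and add up to $j$, whence the value $q^{-aj}$. For the last claim, note that
$j-k$ is a sum of $k+1$ nonnegative integers in $\binom jk$ ways.
\end{proof}

\begin{definition}\label{def:adm}
A regular map $g:R^n\to R^r$ is \emph{admissible} if there are $J\in\cJ(g)$ and
$a\in R^n$ with $J(a)=1$, where $J$ is required to lie in $K[x]$ in the
algebraic setting and in $R\langle x\rangle$ in the analytic setting. We write
$\cM$ for the set of finite sums of positive rational multiples of functions
$F_g$ with $g$ admissible.
\end{definition}

Admissible maps are dominant. In the algebraic setting the converse holds too.

\begin{lemma}\label{lem:monomial}
Let $g:R^n\to R^r$ be given by restricted power series, and suppose that
$\cJ(g)$ contains a monomial. In the algebraic setting, suppose also that $g$ is
Nash. Then, for all integers $a_i\geq1$ and $s_i\geq0$, the image under $g$ of
the measure $\prod_i v(x_i)^{s_i}|x_i|^{a_i-1}|dx|$ has a density in $\cM$.
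\end{lemma}

\begin{proof}
A power $v^s$ is a combination of the $\binom vk$ with nonnegative integer
coefficients. By Lemma \ref{lem:forms} it therefore suffices to treat the image
of the Haar measure under $g\circ B$, where
$B=(B_{a_1,k_1},\ldots,B_{a_n,k_n})$ has components $B_i$ in disjoint variables.
By Euler's identity, $B_1\cdots B_n\in\cJ(B)$. If $x^b\in\cJ(g)$, the chain rule
gives $B^b\,B_1\cdots B_n\in\cJ(g\circ B)$. Up to a power of $\pi$, this element
is a product of forms $A_a$, so it has coefficients in $R$ and takes the value
$1$. In the analytic setting, $g\circ B$ is thus admissible. In the algebraic
setting, Corollary \ref{cor:nash} applies to it.
\end{proof}

\begin{proposition}\label{prop:volume}
Every integrable volume function on $R^r$ belongs to $\cM$.
\end{proposition}

\begin{proof}
Let $F(z)=\vol(X_z)$ with $X\subset R^r\times K^m$ definable. Split $X$
according to which of the last $m$ coordinates lie in $R$, and invert the other
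ones. This writes $F|dz|$ as a finite sum of images, under the projection to
$R^r$, of measures $|h||dx|$ on definable subsets of $R^{r+m}$, where $h$ is a
Laurent monomial. Apply Corollary \ref{cor:charts} to each of these. Then
$F|dz|$ becomes a positive rational combination of images of measures
$\prod_i|x_i|^{a_i-1}|dx|$ under maps $g$, where $g$ consists of the first $r$
components of some $\rho$. The total mass is finite, so all $a_i\geq1$. The
first $r$ columns of the adjugate of $D\rho$ show that $\det D\rho\in\cJ(g)$.
Now apply Lemma \ref{lem:monomial}.
\end{proof}

Volume functions are stable under products and under pullback by definable maps.
They are also stable under positive rational combinations: one separates the
families by an extra coordinate, which ranges over disjoint compact open sets of
suitable volumes. Characteristic functions of definable sets and norms of
definable functions are volume functions. So is $v(x)$ on $R\setminus\{0\}$,
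since it is proportional to the volume of
$\{(t,t')\mid 0\leq v(t)<v(x),\ |tt'|\leq1\}$.

Call $V$ a \emph{small} volume function if $V(z)=\vol(X_z)$ for a definable
family with all $X_z\subset R^m$. Products of small volume functions are small,
and $1-V$ is small if $V$ is. For $x\in R\setminus\{0\}$ we have
\[
\vol\{t\in R^{k+1}\mid v(t_0\cdots t_k)=v(x)\}
=(1-q^{-1})^{k+1}\binom{v(x)+k}{k}|x|.
\]
It follows that, for integers $b\geq1$ and $s\geq0$,
\begin{equation}\label{eq:small}
v(x)^s|x|^b\ \text{ is a $\Q$-linear combination of small volume functions on $R$.}
\end{equation}

\begin{proposition}\label{prop:signed}
Let $G$ be a constructible function on $R^r$.
\begin{enumerate}
\item If $G$ is integrable, then it is a difference of two elements of $\cM$.
\item If $G$ is bounded, then $G+C$ is a volume function for every sufficiently
large rational number $C$.
\end{enumerate}
\end{proposition}

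\begin{proof}
We begin with a remark on finite sums
\begin{equation}\label{eq:exppol}
H(m)=\sum_{b\in\Z^r}Q_b(m)\,q^{-b\cdot m},\qquad m\in\N^r,
\end{equation}
with $Q_b\in\Q[m]$. The summable functions of this form are stable under the
shifts $m_i\mapsto m_i+1$, and so are the bounded ones. By applying polynomials
in the shifts to $H$ one obtains each term $Q_b(m)q^{-b\cdot m}$, and also
$q^{-b\cdot m}$ if $Q_b\neq0$. Suppose that $Q_b\neq0$. If $H$ is summable, it
follows that all $b_i\geq1$. If $H$ is bounded, it follows that all $b_i\geq0$,
and that $Q_b$ does not involve $m_i$ when $b_i=0$.

Apply Corollary \ref{cor:charts} to $X=R^r$ and the definable functions
occurring in $G$. For each $\rho$, both $G\circ\rho$ and
$(G\circ\rho)|\det D\rho|$ have the form \eqref{eq:exppol} with $m_i=v(x_i)$.

If $G$ is integrable, the remark applies to
$(G\circ\rho)\,|\det D\rho|\,|x_1\cdots x_r|$, which is summable over $m$. So
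$(G\circ\rho)|\det D\rho||dx|$ is a $\Q$-linear combination of measures as in
Lemma \ref{lem:monomial}. That lemma, with $g=\rho$, proves (1).

If $G$ is bounded, the remark and \eqref{eq:small} show that $G\circ\rho$ is a
$\Q$-linear combination of small volume functions. Rewrite each term $-cV$ with
$c>0$ as $c(1-V)-c$. This shows that $G\circ\rho+C$ is a volume function for all
large rational $C$. Pull back by a definable section of $\rho$ and sum over
$\rho$ to obtain (2).
\end{proof}

\section{Gluing of regular maps}\label{sec:glue}

We now show that an average of local singular series is again a local singular
series. We use the same notation for a regular map and for its defining
polynomials or power series.

\begin{theorem}\label{thm:glue}
Let $s=q^l$, let $D_1,\ldots,D_s$ be the cosets of $\pi R^l$ in $R^l$, and let
$g_1,\ldots,g_s:R^n\to R^r$ be admissible. There is a dominant regular map
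$f:R^l\times R^n\to R^r$ such that
\[
F_{D_j\times R^n,\,f}=s^{-1}F_{g_j}\qquad\text{for }j=1,\ldots,s.
\]
If $K=\Q_p$ and the $g_j$ are dominant polynomial maps over $\Q$, then $f$ can
be taken to be a polynomial map over $\Q$.
\end{theorem}

\begin{proof}
Let $J_i$ and $a_i$ be attached to $g_i$ as in Definition \ref{def:adm}, and
choose $c_i\in D_i$. Write $(t,x)$ for the coordinates on $R^l\times R^n$. For a
large integer $h$, put
\[
e_i(t)=\prod_{k=1}^l\bigl(1-(t_k-c_{ik})^{q-1}\bigr)^{q^h}.
\]
For $i=1,\ldots,s$ in turn, define an $n$-tuple $X_i$ and a function $I_i$ by
\[
X_i=a_i+e_i\,I_1\cdots I_{i-1}\,(x-a_i),\qquad I_i=J_i(X_i)^2.
\]
The purpose of this recursion is that $X_k=a_k$ for all $k>i$ wherever $I_i$
vanishes, so that no two of the $I_i$ have a common zero. Next put
\[
\omega_i=\bigl(1-(1-e_i)I_i\bigr)\,I_{i+1}\cdots I_s,
\]
and define $r$-tuples $f^{(i)}$ by descending recursion:
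\[
f^{(s+1)}=0,\qquad f^{(i)}=\omega_i\,g_i(X_i)+(1-\omega_i)\,f^{(i+1)}.
\]
In the analytic setting the $X_i$ have components in $R\langle t,x\rangle$, so
all substitutions make sense. In both settings $f=f^{(1)}$ is regular. We show
that it has the required property for large $h$.

Fix $j$ and substitute $t=c_j+\pi\tau$. All the expressions above become
sequences, indexed by $h$, in the Banach algebra $K\langle\tau,x\rangle$. The
product $\prod_k(1-(t_k-c_{ik})^{q-1})$ is congruent to $\delta_{ij}$ modulo
$\pi R[\tau]$. So $e_i\to\delta_{ij}$ as $h\to\infty$. By induction on $i$,
\[
X_i\to a_i\ \text{ and }\ I_i\to1\quad(i\neq j),\qquad
X_j\to x\ \text{ and }\ I_j\to J_j(x)^2.
\]
Hence the $\omega_i$ and $f^{(i)}$ also converge, and in particular they are
bounded.

Write $u\equiv u'$ if $u-u'$ is $I_j$ times a sequence tending to $0$. For $i>j$
we have $X_i\equiv a_i$, since $e_i\to0$ and $I_j$ is a factor of $X_i-a_i$. The
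function $J_i^2-1$ lies in the ideal generated by the components of $x-a_i$, so
$I_i\equiv1$ for $i>j$. Together with $1-e_j\to0$, this gives $\omega_j\equiv1$.
For $i<j$, the first factor of $\omega_i$ tends to $0$ and $I_j$ is among the
other factors, so $\omega_i\equiv0$. Therefore
\[
f=f^{(1)}\equiv f^{(2)}\equiv\cdots\equiv f^{(j)}\equiv g_j(X_j).
\]

For large $h$ we have $\|X_j-x\|<1$. So $(\tau,x')=(\tau,X_j)$ is a change of
coordinates that preserves both the Gauss norm and the Haar measure. In the new
coordinates,
\[
f=g_j(x')+J_j(x')^2\,\varepsilon_h(\tau,x'),\qquad \|\varepsilon_h\|\to0.
\]
Apply Lemma \ref{lem:tougeron} to $g_j$, viewed as a function of $(\tau,x')$.
For large $h$ it shows that $f$ is the composition of $g_j$ with a measure
preserving bijection of $R^{l+n}$. Thus $f$ maps $D_j\times R^n$ into $R^r$ and
is dominant. Since $\vol(D_j)=s^{-1}$, the stated formula holds.

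For the last assertion, choose $a_i\in\Z^n$, $c_i\in\Z^l$, and $J_i$ a rational
multiple of a minor of $Dg_i$.
\end{proof}

\begin{cor}\label{cor:single}
Let $F\in\cM$ and let $g_0$ be admissible. There are rational numbers $c,c'>0$,
a dominant regular map $f:R^N\to R^r$, and a compact open set $U\subset R^N$
such that
\[
F_{U,f}=cF\qquad\text{and}\qquad F_f=cF+c'F_{g_0}.
\]
\end{cor}

\begin{proof}
Some positive integer multiple of $F$ equals $F_{g_1}+\cdots+F_{g_k}$, where the
$g_i$ are admissible and may repeat. Choose $s=q^l>k$ and put $g_i=g_0$ for
$k<i\leq s$. After adding dummy variables, all $g_i$ have the same domain $R^n$.
Apply Theorem \ref{thm:glue} and let $U=(D_1\cup\cdots\cup D_k)\times R^n$.
\end{proof}

\section{Realization of exponential sums and zeta functions}\label{sec:main}

We prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} over $K$, with $R$
and $q$ in place of $\Z_p$ and $p$.

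\begin{proof}[Proof of Theorem \ref{thm:A}]
By Propositions \ref{prop:signed}(2) and \ref{prop:volume}, $G+C\in\cM$ for some
constant $C$. Apply Corollary \ref{cor:single} with $g_0$ the identity map of
$R^r$. Then $F_f-cG$ is constant on $R^r$, and the Fourier transform of a
constant function on $R^r$ vanishes outside $R^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The functions $F_f$ are integrable. They are constructible by
\cite[Theorem 3.1]{C} in the analytic setting and by
\cite[Corollary 1.8.2]{DenefMSRI} in the algebraic setting. The reverse
inclusion in (1) is Proposition \ref{prop:signed}(1).

By Proposition \ref{prop:volume} and Corollary \ref{cor:single}, every
integrable volume function on $R^r$ is a positive rational multiple of some
$F_{U,f}$. Conversely, let $U$ and $f$ be given. As in the proof of
\cite[Theorem 3.1]{C}, $U$ is, up to a null set, a finite disjoint union of
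definable sets $U_i$ on which $T_i:x\mapsto(f(x),x')$ is injective with nonzero
Jacobian determinant $J_i$. Here $x'$ consists of $n-r$ of the coordinates. By
the change of variables formula, for almost all $z$,
\[
F_{U,f}(z)=\sum_i\vol\bigl\{(x',t)\ \big|\ (z,x')\in T_i(U_i),\
|t\,J_i(T_i^{-1}(z,x'))|\leq1\bigr\}.
\]
So $F_{U,f}$ is a volume function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
That (2) implies (1) is Igusa's theorem. Assume (1) and work in the algebraic
setting. We claim that $z\mapsto a_{v(z)}$ is a volume function on $\pi^{m_0}R$
for some $m_0$.

There is $b\geq1$ such that, on each progression $m=m_1+bj$ with $m_1$ large and
$j\geq0$, the sequence is a finite sum
\[
a_{m_1+bj}=\sum_{a\geq1}Q_a(j)\,q^{-aj},\qquad Q_a\in\Q[j].
\]
It suffices to treat one such progression, and we may assume that some $Q_a$ is
nonzero. Let $\alpha$ be the least such $a$. Since $a_m\geq0$ for large $m$, the
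leading coefficient of $Q_\alpha$ is positive. For an integer $j_0\geq0$,
\[
q^{\alpha(j+j_0)}a_{m_1+b(j+j_0)}
=Q_\alpha(j+j_0)+\sum_{a>\alpha}Q_a(j+j_0)\,q^{-(a-\alpha)(j+j_0)}.
\]
Put $j=v(x)$ with $x\in R\setminus\{0\}$. For large $j_0$, the first term is a
polynomial in $v(x)$ with nonnegative coefficients, and its constant term is
bounded below by a positive number independent of $j_0$. By \eqref{eq:small},
the second term is a $\Q$-linear combination of a fixed finite set of small
volume functions, with coefficients that tend to $0$ as $j_0\to\infty$. Rewrite
each negative summand $-\varepsilon V$ as $\varepsilon(1-V)-\varepsilon$, and
absorb the constants $-\varepsilon$ in the first term. So the right hand side is
a volume function of $x$ for large $j_0$. Multiply it by $|x|^\alpha$, and pull
it back by a definable function $x(z)$ with $v(z)=m_1+b(v(x(z))+j_0)$. This
proves the claim.

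Let $F(z)=a_{v(z)}|z|^{-1}$ on $\pi^{m_0}R$ and $F(z)=0$ elsewhere. Then $F$ is
a volume function, and its integral over $\{v(z)=m\}$ is $(1-q^{-1})a_m$ for
$m\geq m_0$. It is integrable, because $a_m$ decays exponentially. Apply
Proposition \ref{prop:volume} and Corollary \ref{cor:single} with
$g_0(x)=1+\pi x$. We obtain a nonconstant polynomial $f$ over $K$ such that
$\vol\{v(f)=m\}=c\,(1-q^{-1})a_m$ for $m\geq\max(m_0,1)$. Finally, replace $f$
by $\pi^kf$, with $k$ so large that the coefficients lie in $R$.
\end{proof}

\begin{remark}
Let $\phi$ and $g$ be as in \cite[Theorem 1.3]{C}, and suppose that $g$ takes
its values in $R^r$. By \cite[Theorem 3.1]{C} and Theorem \ref{thm:B}, the
integral $\int\phi(x)\psi(y\cdot g(x))|dx|$ is a $\Q$-linear combination of
integrals $E_f(y)$ with $f$ dominant and regular. So, for bounded phases, the
general decay theorem of \cite{C} is equivalent to its special case
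\cite[Theorem 1.1]{C}.
\end{remark}

\subsection{}
One question remains open. The scalar in Theorem \ref{thm:B}(2) cannot be
omitted, since the integral of $F_{U,f}$ over any ball is the volume of a
compact open set and so lies in $\Z[1/p]$. Let $F$ be a volume function on $R^r$
with total integral $1$, whose integral over every ball lies in $\Z[1/p]$. Is
$F$ equal to $F_f$ for some regular map $f$?

\section{Polynomial mappings over $\Z$}\label{sec:Z}

In this section $K=\Q_p$. Only Lemma \ref{lem:forms} and Theorem \ref{thm:glue}
are needed, and all maps are defined over $\Q$. For $y\in\Q_p^r$ put
$m_i=\max(0,-v(y_i))$.

\begin{proposition}\label{prop:explicit}
Let $H$ be a polynomial over $\Q$ in the functions $p^{-m_i}$ and
$m_ip^{-m_i}$, for $1\leq i\leq r$. There are a dominant polynomial map
$f:\Z_p^n\to\Z_p^r$ with rational coefficients and a rational $c>0$ such that
\[
E_f(y)=c\,|y|^{-r-1}H(y)\qquad\text{for all }y\notin\Z_p^r.
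\]
\end{proposition}

\begin{proof}
Let $\cE$ be the set of functions on $\Q_p^r\setminus\Z_p^r$ that are positive
rational combinations of integrals $E_g$, with $g$ a dominant polynomial map
over $\Z$. By the last assertion of Theorem \ref{thm:glue} and the proof of
Corollary \ref{cor:single}, with $g_0$ the identity, it suffices to show that
$|y|^{-r-1}H\in\cE$.

If $g$ is dominant and $g'$ is any polynomial map over $\Z$, then $g(x)+g'(x')$
is dominant and its exponential integral is $E_gE_{g'}$. So $\cE$ is stable
under multiplication by $E_{g'}$.

The dominant map $x_0\cdot(x_1,\ldots,x_r)$ has exponential integral $|y|^{-1}$.
Hence $|y|^{-r-1}\in\cE$. To obtain the opposite sign, put $a=r+1$. We may take
$A_a$ to have integer coefficients, by defining the unramified extension with a
monic integer polynomial that is irreducible modulo $p$. For
$u\in\{0,\ldots,p-1\}^r\setminus\{0\}$, the map $g_u(w,x)=A_a(w)\,(u+px)$ is
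dominant. By Lemma \ref{lem:forms}, for $|y|>1$,
\[
\sum_uE_{g_u}(y)=p^r\,\nu_a\{t\mid |ty|\leq1\}-\nu_a\{t\mid |ty|\leq p\}
=(p^r-p^{r+1})\,|y|^{-r-1}.
\]
Hence $-|y|^{-r-1}\in\cE$ as well.

It follows that $|y|^{-r-1}H\in\cE$ for every $H$ in the $\Q$-linear span of the
$E_{g'}$. This span is a ring. Let $g'$ have $i$-th component $x_1x_2$ or
$x_1x_2x_3$, and all other components zero. Then $E_{g'}$ equals $p^{-m_i}$ or
$(1+(1-p^{-1})m_i)\,p^{-m_i}$, respectively. So the ring contains $p^{-m_i}$ and
$m_ip^{-m_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is
a polynomial $P\in\Z[m_1,\ldots,m_{r-1}]$, for some $r$, such that the set
\[
S=\{e\in\N\mid P(e,m_2,\ldots,m_{r-1})=0\text{ for some }m_2,\ldots,m_{r-1}\in\N\}
\]
is not recursive. Put $L=2\deg P+2$ and $w=p^{-L(m_1+\cdots+m_{r-1})}$. Choose a
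rational $\varepsilon>0$ such that
$\varepsilon\,|1-2P^2|\,w\leq\tfrac12p^{-m_1}$ on $\N^{r-1}$, where the bars
denote the real absolute value. Let
\[
H=3-2p^{-m_1}+\varepsilon\,(1-2P^2)\,w.
\]
Then $H$ is positive and bounded, and Proposition \ref{prop:explicit} applies to
it. Fix $f$ and $c$ as provided there. For $e\in\N$ define
\[
f_e(x,x')=f(x)+(p^ex',0,\ldots,0),
\]
with one new variable $x'$. Then $E_{f_e}(y)$ equals $E_f(y)$ if $m_1\leq e$,
and is zero otherwise. Since $H$ does not involve $m_r$, we can let $m_r$ tend
to infinity and obtain
\[
C(f_e)=c\cdot\sup\{H(m)\mid m\in\N^{r-1},\ m_1\leq e\}.
\]
This number is finite and positive.

If $m_1<e$, then $H\leq3-\tfrac32p^{-m_1}\leq3-3p^{-e}$. If $m_1=e$, then
$H>3-2p^{-e}$ precisely when $P=0$. Consequently
\[
C(f_e)\leq c\,(3-2p^{-e})\quad\Longleftrightarrow\quad e\notin S.
\]
Let $D$ be a common denominator of the coefficients of $f$. The maps $Df_e$ have
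integer coefficients, bounded degree and a fixed number of variables, and they
are computable from $e$. Since $C(Df_e)=p^{(r+1)v(D)}C(f_e)$, an algorithm for
the problem in Theorem \ref{thm:D} would decide membership in $S$.
\end{proof}

\begin{remark}
Taking $H=P^2w$ instead, one finds for every recursively enumerable set $S$ of
positive integers a dominant polynomial map $f$ over $\Q$ with the following
property. An integer $e\geq1$ belongs to $S$ if and only if $E_f(y)=0$ for some
$y$ with $|y_1|=p^e$.
\end{remark}

\end{document}
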